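\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\renewcommand{\i}{{\rm i}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Le}{{\rm L}}
\newcommand{\Ri}{{\rm R}}

\begin{document}
\title{Thermal pressure of josons at finite density: equation of state, saturation and lifetime in the four-mode Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two weakly linked bosonic Josephson junctions, the fast excitations (`josons') have been predicted to gather in one junction and push atoms into the other. This toy model of thermal pressure has rested on an expansion in the joson density, a rotating wave approximation and a heuristic requantization. We derive the effect from the many-body Hamiltonian without these steps. For a weak link, large atom number and any repulsive interaction, we prove that the josons concentrate completely up to an explicit macroscopic filling, and we obtain the full nonlinear pressure law. The atom imbalance can never exceed the ratio $\Omega/U$ of tunneling to interaction, and this bound is sharp. As the link becomes weak, symmetric Josephson oscillations of every amplitude become unstable, whereas symmetric self-trapped oscillations become linearly stable. The concentrated states generically outlive every power of the inverse link strength. For weak interactions we treat any ratio of link strength to interaction, and show that the demixing survives the exact quantum evolution for an exponentially long time, uniformly in the atom number.
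\end{abstract}

\maketitle

\section{Introduction}

An equation of state relates the slow variables of a system after its fast motion has been averaged away. For a macroscopic gas this averaging is entrusted to an ensemble. Condensates in a few potential wells are simple enough that one may hope to carry it out, and to decide from the Hamiltonian alone whether fast motion exerts a pressure, how large the pressure can be, and how long it lasts.

A minimal setting for these questions was proposed by Strzys and Anglin \cite{SA10}. Two Bose-Hubbard dimers $\alpha=\Le,\Ri$ share $N$ atoms, with $\hat H=\hat H_\Le+\hat H_\Ri+\hat H_{\rm LR}$ and
\begin{align}\label{H}
\hat H_\alpha&=-\frac\Omega2(\hat a_{1\alpha}^\dagger\hat a_{2\alpha}+{\rm H.c.})+U\sum_{i=1,2}\hat a_{i\alpha}^{\dagger2}\hat a_{i\alpha}^2,\nonumber\\
\hat H_{\rm LR}&=-\frac\omega2\sum_{i=1,2}(\hat a_{i\Le}^\dagger\hat a_{i\Ri}+{\rm H.c.}).
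\end{align}
We take $U,\Omega,\omega>0$ and write $g=UN/\Omega$. For $\omega\ll\Omega$ the total number $J$ of excitations of the two dimers, called josons, is an adiabatic invariant which plays the role of heat. Its slow exchange between the dimers is the second Josephson oscillation. In Ref.~\cite{SA12} a quantum phase model, constructed for $J\ll N$, led to the conclusion that the josons gather on one side and shift the atom imbalance $\Delta N=N_\Le-N_\Ri$ to
\begin{equation}\label{old}
\Delta N=-\frac{\Omega}{\tilde\Omega}\,\Delta J,\qquad \tilde\Omega=\Omega\sqrt{1+g}.
\end{equation}
This shift was interpreted as thermal pressure.

The linear theory of the collective modes has been extended to $J\sim N$ \cite{SA11}, and further studies of the model have addressed relaxation \cite{CO}, coherence exchange \cite{KV}, and chaos and entanglement \cite{V22}. Ray, Anglin and Vardi \cite{RAV} related prethermal states in dimer arrays to the negative specific heat of a dimer below the self-trapping threshold. For elongated junctions, Bouchoule \cite{B05} found a related instability, numerically and by an expansion in the amplitude. To our knowledge, none of these works gives the pressure law at finite $J/N$ and arbitrary $g$, or controls the approximations behind Eq.~\eqref{old}.

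In the present paper we do both. We first define the joson number exactly and determine the curvature of the dimer energy over its entire range. This lets us find the states of least energy at fixed $N$ and $J$, and replace Eq.~\eqref{old} by the nonlinear law \eqref{law}. We then turn to stability and lifetimes, first for arbitrary $g$ with $N\to\infty$, and then for small $g$ at finite $N$. Throughout, $C$ denotes positive constants which may change from line to line.

\section{Joson theory for arbitrary excitation}\label{sec:dimer}

Let $E(n,l)$, $l=0,\dots,n$, be the eigenvalues of one dimer with $n$ atoms, in increasing order. They are simple, because the Fock matrix is tridiagonal with nonzero off-diagonal elements. We define $\hat J_\alpha$ to equal $l$ on the corresponding eigenvector, and set $\hat J=\hat J_\Le+\hat J_\Ri$. For low excitations this is the Bogoliubov quasiparticle number. We use the scaled variables
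\begin{equation}
h=2U/\Omega=2g/N,\qquad u=hn,\qquad j=hl .
\end{equation}

Our starting point is the exact phase representation of Anglin, Drummond and Smerzi \cite{ADS}. Consider
\begin{equation}\label{L}
\mathcal L=-4h^2\partial_\phi^2+\sin^2\phi-2(u+h)\cos\phi+u^2-2hu
\end{equation}
on functions that acquire the factor $(-1)^n$ under $\phi\to\phi+2\pi$. On $\psi_k=\exp[\i k\phi+(\cos\phi)/2h]$ it acts as
\begin{align}
\mathcal L\psi_k={}&(4h^2k^2+u^2-2hu)\psi_k\nonumber\\
&-h(n-2k)\psi_{k+1}-h(n+2k)\psi_{k-1}.
\end{align}
The span of $\psi_{-n/2},\dots,\psi_{n/2}$ is invariant. On it $\mathcal L$ has the same diagonal elements, and the same products of opposite off-diagonal elements, as $8U\hat H_\alpha/\Omega^2$. The two therefore have the same spectrum. Eigenfunctions in this span have at most $n$ zeros per period, so by the oscillation theorem for Hill's equation \cite{MW} they belong to the lowest $n+1$ eigenvalues of $\mathcal L$.

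Up to $O(h)$ the potential in Eq.~\eqref{L} is $1+2u^2-y^2$, with $y=u+\cos\phi$. We accordingly define a function $\E(u,j)$ on $0\le j\le u$ by
\begin{equation}\label{eos}
\E=1+2u^2-c^2,\quad j=\frac1\pi\int P\,\d\phi,\quad P=\sqrt{y^2-c^2}.
\end{equation}
Integrals over $\phi$ run over the part of $[0,\pi]$ where $P^2>0$. The parameter $c$ decreases from $1+u$ at $j=0$ to $\max(0,1-u)$ at $j=u$. Uniformly for bounded $u$ and all levels,
\begin{equation}\label{weyl}
E(n,l)=\frac{\Omega^2}{8U}\left[\E(hn,hl)+O(h^{1/2})\right].
\end{equation}
To see this, cut the circle into $\ell$ equal arcs and apply Dirichlet-Neumann bracketing. The local wave number is $P/2h$, and $P$ has bounded variation. The number of eigenvalues below $\E$ is thus $j/h+O(\ell+1/h\ell)$, and we choose $\ell\sim h^{-1/2}$. This count holds for any bounded $\E$ if we read $P^2=y^2+\E-1-2u^2$. It can be inverted because $\partial j/\partial\E=\int\d\phi/2\pi P$ is bounded away from zero above the ground state, which follows from $0\le(1+u)^2-y^2\le(1+u)\phi^2$.

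The curve $c=|u-1|$ is given by the increasing function
\begin{equation}\label{js}
j_s(u)=\begin{cases}u,&u\le1,\\[2pt]
\frac2\pi\left[\sqrt{u-1}+u\arcsin u^{-1/2}\right],&u\ge1,\end{cases}
\end{equation}
as one finds by substituting $\sin(\phi/2)$ in Eq.~\eqref{eos}. We call $0<j<j_s$ the Josephson region and $j_s<j<u$ the self-trapped region. The latter exists for $u>1$, where $j=j_s$ is the separatrix.

Let $\langle\cdot\rangle_P$ denote the average with weight $\d\phi/P$. Implicit differentiation of Eq.~\eqref{eos} gives
\begin{align}
\E_u&=2u-2+4p,\qquad p(u,j)=\langle\sin^2(\phi/2)\rangle_P,\label{p}\\
\E_j&\equiv f=\frac{2\pi}{\int\d\phi/P}=\frac{2\pi\sqrt c}{\mathcal K(m)},\quad m=\frac{u^2-(c-1)^2}{4c}.\label{f}
\end{align}
In the Josephson region $m<1$ and $\mathcal K=K(m)$ is the complete elliptic integral with parameter $m$. In the self-trapped region $m>1$ and $\mathcal K=m^{-1/2}K(1/m)$. The joson frequency is $\nu=\Omega f/4$, and the chemical potential is
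\begin{equation}
\mu=Un-\Omega/2+\Omega p .
\end{equation}
The whole effect of the josons on the atoms is thus contained in the number $p\in[0,1]$.

We now compute the second derivatives. Put
\begin{gather}
q=c-1+2m,\qquad\kappa=\mathcal K'/\mathcal K,\qquad\rho=\langle y\rangle_P/c>1,\nonumber\\
\Gamma=1+\kappa q,\qquad\gamma=\kappa u .
\end{gather}
As a function of $(u,c)$, $f$ obeys $\partial_c\ln f=\Gamma/2c$ and $\partial_u\ln f=-\gamma/2c$. With $w=c^2$, the integrand of Eq.~\eqref{eos} satisfies $P_{uu}=4wP_{ww}$. So does $j(u,w)$, since a turning point can be avoided by writing $j$ as a contour integral in $\cos\phi$. Hence
\begin{equation}
j_w=-\frac1f,\quad j_{ww}=\frac{\Gamma}{4c^2f},\quad j_{uw}=-\frac{\gamma}{2cf},\quad j_{uu}=\frac\Gamma f .
\end{equation}
Differentiating $j(u,w(u,j))=j$ twice, with $w_u=2c\rho$ and $w_j=-f$, we obtain
\begin{align}\label{hess}
\E_{jj}&=-\frac{f^2\Gamma}{4c^2},\qquad\E_{uj}=\frac f{2c}(\rho\Gamma-\gamma),\nonumber\\
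\E_{uu}&=4-\Gamma(1+\rho^2)+2\gamma\rho,\nonumber\\
\det\E''&=\frac{f^2}{4c^2}\left(\Gamma^2-\gamma^2-4\Gamma\right).
\end{align}
The quantity $\rho$ has cancelled from the determinant, and elementary estimates now settle the signs.

In the Josephson region the integral defining $K$ gives $0<\kappa<1/[2(1-m)]$. Moreover
\begin{equation}
u-q=2(1-m)\,\frac{1+u-c}{1+u+c}
\end{equation}
lies between $0$ and $2(1-m)$. Therefore $\gamma>0$ and $0<\Gamma-\gamma<1$. It follows that $\Gamma>0$, that $\rho\Gamma>\gamma$, and that $\Gamma^2-\gamma^2<\Gamma+\gamma<2\Gamma$.

In the self-trapped region $\mathcal K=\int_0^{\pi/2}(m-\sin^2\theta)^{-1/2}\d\theta$, and Chebyshev's integral inequality gives $-\kappa\ge1/[2\sqrt{m(m-1)}]$. Since $q>2m-1$, this implies $-\kappa q>1$, or $\Gamma<0$. Using $q^2-u^2=4m(m-1)$ we also find
\begin{equation}
\Gamma^2-\gamma^2-4\Gamma=4m(m-1)\kappa^2-2\kappa q-3>0 .
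\end{equation}
Finally, $2\partial_w\langle y\rangle_P$ is here the covariance of $y$ and $P^{-2}$. It is negative, so $p$ decreases with $j$. We have proved that
\begin{equation}\label{signs}
\begin{array}{l|ccc}
&\E_{jj}&\E_{uj}&\det\E''\\ \hline
\text{Josephson region}&-&+&-\\
\text{self-trapped region}&+&-&+
\end{array}
\end{equation}
\emph{Throughout the Josephson region, josons attract each other and repel atoms, and the energy surface is a saddle. Beyond the separatrix both forces reverse and the Hessian is positive definite.} The first column expresses the familiar slowing of the oscillation near the separatrix \cite{Rag}. The other two control the pressure and the stability.

At $j=0$, Eq.~\eqref{hess} gives
\begin{equation}\label{small}
\E=u^2-2u+4j\sqrt{1+u}-\frac{4+u}{2(1+u)}\,j^2+O(j^3).
\end{equation}
These are the terms retained in Ref.~\cite{SA12}.

\section{Thermal pressure in the four-mode system}\label{sec:pressure}

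For a weak link, the states of least energy at fixed $N$ and $J$ are governed by the minima of
\begin{gather}\label{F}
F=\E(u_\Le,j_\Le)+\E(u_\Ri,j_\Ri),\\
u_\Le+u_\Ri=2g,\qquad j_\Le+j_\Ri=\sigma\equiv hJ.\nonumber
\end{gather}
We first find these minima and then return to the quantum states. The function $\E$ is continuous, with locally bounded gradient, so inequalities for its derivatives may be integrated across the separatrix. Moving atoms at fixed $j_\alpha$ changes $F$ at the rate
\begin{equation}\label{dF}
\d F/\d u_\Le=4(u_\Le-g+p_\Le-p_\Ri).
\end{equation}

For $u<1$, Eq.~\eqref{p} gives $p(u,u)=1-\sqrt{1-u}$. By \eqref{signs} we thus have $p\le p_s(u)$, where $p_s=1-\sqrt{1-u}$ for $u\le1$ and $p_s=1$ otherwise. Define $u_*$ by $u_*+p_s(u_*)=g$, that is,
\begin{equation}
u_*=\begin{cases}g-\frac32+\frac12\sqrt{9-4g},&g\le2,\\ g-1,&g\ge2,\end{cases}
\end{equation}
and put $\sigma_*=j_s(u_*)$ and $J_*=\sigma_*/h$. The filling $J_*/N$ tends to $1/3$ for $g\to0$, equals $1/4$ at $g=2$, and behaves as $2/(\pi\sqrt g)$ for large $g$.

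Let $0<\sigma<\sigma_*$. If $u_\Le<u_*$, then $u_\Ri>g>\sigma$, so the right dimer is free to give up atoms. By Eq.~\eqref{dF} this lowers $F$. Every minimum therefore has $u_\Le,u_\Ri\ge u_*$, and hence $j_s(u_\alpha)>\sigma$. However the josons are divided, both dimers then stay below $j_s$, and $F$ is strictly concave in $j_\Le$. Its minimum lies at an endpoint, say $j_\Le=\sigma$, $j_\Ri=0$. There $p_\Ri=0$, and the derivative \eqref{dF} must vanish.

\emph{For every $g>0$ and $0<J<J_*$, each global minimum has all josons in one dimer, and}
\begin{equation}\label{law}
\Delta J=\pm J,\quad\Delta N=\mp\frac\Omega U\,\bar p,\quad \bar p=p(g-\bar p,\sigma)>0 .
\end{equation}
This is the pressure law, with $p$ given by Eqs.~\eqref{eos} and \eqref{p}. It expresses equality of the chemical potentials across a superfluid link, as in the thermomechanical effect \cite{Pap}.

The imbalance $\bar p$ increases strictly with $J$. Indeed, for $\sigma_2>\sigma_1$ the difference $\E(u,\sigma_2)-\E(u,\sigma_1)$ increases strictly with $u\ge u_*$. A minimizing $u_\Le$ for $\sigma_2$ thus cannot exceed one for $\sigma_1$, and equality is excluded by Eq.~\eqref{law}. It follows that the minimum is unique up to reflection for all but countably many $\sigma$.

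Inserting Eq.~\eqref{small} into Eq.~\eqref{law} gives, at fixed $g$,
\begin{equation}
|\Delta N|=\frac{\Omega}{\tilde\Omega}J+\frac{2U\Omega^3}{\tilde\Omega^4}J^2+O(J^3/N^2).
\end{equation}
Equation \eqref{old} is the first term of this series.

Unlike the linear law, the true pressure saturates. Consider any $0\le J\le N$, and suppose that a minimum had $u_\Le>u_\Ri+2$. If $j_\Le<u_\Le$, Eq.~\eqref{dF} shows that moving atoms to the right lowers $F$. If $j_\Le=u_\Le$, we move atoms and josons together. The left energy $1+2u_\Le^2$ then falls at the rate $4u_\Le>4u_\Ri+8$. The right energy rises at the rate $\E_u+f\le4u_\Ri+6$, because $f\le4\sqrt{1+u}\le4+2u$ in the Josephson region, while $P\le1+u$ gives $f\le2+2u$ in the self-trapped region. Both cases are contradictory. \emph{At any filling, every minimum satisfies}
\begin{equation}\label{bound}
|\Delta N|\le\Omega/U .
\end{equation}

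The constant cannot be improved. Let $g\to\infty$ with $\sigma/\sigma_*\to1$ from below. In the excited dimer $P^2=2g(\cos\phi-x)[1+O(1/g)]$, where $x=c-u_\Le$. Since $\sigma/j_s(u_\Le)\to1$, we have $x\to-1$. The weight $\d\phi/P$ then concentrates at $\phi=\pi$, so $\bar p\to1$.

We now restore the link. Call a state low-lying if it has $\hat J=J$, and if its mean energy $\langle\hat H\rangle$ is within $\omega N$ of the least value possible with $\hat J=J$. Since $\|\hat H_{\rm LR}\|=\omega N/2$, Eq.~\eqref{weyl} implies for such a state
\begin{equation}\label{meanF}
\langle F-\min F\rangle\le C(\omega/\Omega+N^{-1/2}).
\end{equation}
The average is over the joint distribution of the commuting observables $\hat N_\alpha,\hat J_\alpha$. Outside a neighborhood of its zeros, $F-\min F$ has a positive lower bound, so Markov's inequality applies. \emph{In every low-lying state, the probability that $(\Delta N,\Delta J)/N$ lies farther than $\eta$ from the set of minima is at most $C(\omega/\Omega+N^{-1/2})$, where $C$ depends only on $g$, $\sigma$ and $\eta$.} In this sense Eqs.~\eqref{law} and \eqref{bound} hold for the Hamiltonian \eqref{H} itself.

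\section{Stability for arbitrary interaction}\label{sec:stab}

For $N\to\infty$ at fixed $g$ the motion follows the four-mode Gross-Pitaevskii equation. We first identify $J_\alpha$ as a classical action. Scale the Bloch vector $(X,Y,Z)$ of a dimer to length $u$, so that $\E=u^2-2X+Z^2$. Then $1+X+\i Y=c\,\e^{\i\zeta}$, and the equations of motion give
\begin{equation}
\dot\zeta^2=\Omega^2Z^2=4\Omega^2c\,[m-\sin^2(\zeta/2)].
\end{equation}
This pendulum has frequency $\nu$ for $m<1$ and $2\nu$ for $m>1$. The action that vanishes at the enclosed fixed point is therefore $J_\alpha$ in the first case and $(J_\alpha-N_\alpha)/2$ in the second. In both cases we may use $I=(N_\alpha,J_\alpha)$ as canonical momenta. We denote their conjugate angles by $\theta$. The Hessian of the energy in these variables is $E''=U\E''/2$.

Any dimer solution $\chi(t)\in\mathbb C^2$ yields an exact symmetric solution $\e^{\i\omega t/2}\chi$ of the coupled system. Symmetric perturbations merely lead to neighboring dimer orbits, so consider $\e^{\i\omega t/2}(\chi\pm\xi)$ on the two sides. To first order, $\xi$ obeys the linearized dimer equation with the extra Hamiltonian $\omega|\xi|^2$. In the tangent coordinates $(\delta I,\delta\theta)$ the total Hamiltonian is $\frac12\delta I\cdot E''\delta I+\omega|\xi|^2$. Its coefficients do not involve the global phase, and so have the period $\tau$ of the Bloch vector.

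The $\delta\theta\,\delta\theta$ block of $|\xi|^2$ has the time average
\begin{equation}
G_{ab}=\frac1\tau\int_0^\tau{\rm Re}\,(\partial_{\theta_a}\chi^\dagger\,\partial_{\theta_b}\chi)\,\d t .
\end{equation}
This is positive definite, being an average of Gram matrices of independent vectors. In the variables $(\delta I/\sqrt\omega,\delta\theta)$ the map over one period is
\begin{equation}
1+\sqrt\omega\,\tau\begin{pmatrix}0&-2G\\E''&0\end{pmatrix}+O(\omega).
\end{equation}
The first and second Josephson frequencies at arbitrary amplitude are thus
\begin{equation}\label{freq}
\tilde\omega_\pm^2=2\omega\lambda_\pm+o(\omega),
\end{equation}
where $\lambda_\pm$ are the eigenvalues of $GE''$.

In the Josephson region \eqref{signs} gives $\lambda_-<0<\lambda_+$, so there is a real Floquet multiplier greater than one. In the self-trapped region, the logarithm of the symplectic period map, divided by $\sqrt\omega\,\tau$, is generated by a quadratic form which tends to a positive definite limit. This form is conserved, so $\xi$ stays bounded. \emph{Every symmetric orbit in the Josephson region is unstable for all sufficiently small $\omega$, with growth rate asymptotic to $\sqrt{2\omega|\lambda_-|}$. Every symmetric orbit in the self-trapped region is linearly stable against antisymmetric perturbations for all sufficiently small $\omega$.}

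The use of a Hessian to decide such questions goes back to Whitham's modulation theory \cite{Wh}, and \eqref{signs} evaluates the criterion for all amplitudes. For elongated condensates the linearized equation is the same, with $\omega$ replaced by the longitudinal kinetic energy. The long-wavelength instability of Ref.~\cite{B05} is therefore proved throughout the Josephson region.

We turn to the lifetime of the concentrated states, which needs an argument because $\hat J$ does not commute with $\hat H$. Fix $g$ and $0<\sigma<\sigma_*$. At the minimum with the josons on the left,
\begin{equation}
\nu_\Ri=\Omega\sqrt{1+u_\Ri}>\Omega\sqrt{1+u_\Le}>\nu_\Le .
\end{equation}
Assume that the minimum is unique up to reflection and that $\nu_\Ri/\nu_\Le$ is irrational. This excludes only countably many $\sigma$. Indeed, since $\E_{uj}>0$, Eq.~\eqref{law} defines $\sigma$ as an analytic function of $u_\Le\in(u_*,g)$. Along this curve the frequency ratio is analytic, exceeds one, and tends to one as $u_\Le\to g$, so it is not constant.

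Measure actions in units of $N$ and frequencies in units of $\Omega$. Near the minimum we use the canonical pairs $(N_\Le,\vartheta)$ and $(J_\Le,\beta)$, with $\vartheta$ the relative phase of the dimers, and a complex canonical coordinate $z$ with $|z|^2=J_\Ri$ \cite{El}. Because $\mu_\Le=\mu_\Ri$, the uncoupled energy is
\begin{equation}
H_0=H_{\min}+\nu_\Le\,\delta J_\Le+\nu_\Ri|z|^2+O(d^2),
\end{equation}
where $d=|\delta N_\Le|+|\delta J_\Le|+|z|^2$ measures the distance from the minimum.

Give $z$ weight one, $\delta N_\Le$ and $\delta J_\Le$ weight two, and $\omega$ weight four, and perform Birkhoff normalization in increasing weight. Removing a term $z^a\bar z^b\e^{-\i k\beta}$, with any dependence on $\vartheta$, requires division by $k\nu_\Le+(a-b)\nu_\Ri$. At each weight $|a-b|$ is bounded, so these divisors stay away from zero unless $k=0$ and $a=b$. Every term to be removed contains a factor $\omega$. For any finite weight $S$ we therefore obtain new actions with
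\begin{equation}\label{drift}
\tilde J_\alpha=J_\alpha+O(\omega),\qquad|\d\tilde J_\alpha/\d t|\le C(\omega^{1/4}+d^{1/2})^S .
\end{equation}

Take an initial point with $J_\Le+J_\Ri=J$ and $H_0-H_{\min}\le\omega^{1/2}$. For small $\omega$ it lies near one of the two minima, say the left one, and $\nu_\Ri>\nu_\Le$ gives $J_\Ri\le C\omega^{1/2}$. By analyticity and uniqueness there is an integer $k_0\ge2$ such that $|\delta N_\Le|^{k_0}\le C(H_0-H_{\min})$ at $\delta J_\Le=z=0$. As long as $|\delta J_\Le|+J_\Ri=O(\omega^{1/2})$, energy conservation therefore implies $d\le C\omega^{1/(2k_0)}$. By Eq.~\eqref{drift} this situation persists for a time of order $\omega^{1/2-S/(4k_0)}$, and $S$ is arbitrary.

To pass to quantum states we use the mean field limit in the following form \cite{AN}. For $N\to\infty$ at fixed $UN$, every sequence of states has a subsequence along which polynomials in the $\hat a_a^\dagger\hat a_b/N$ have expectations given by a probability measure on the classical phase space. On bounded time intervals this measure is transported by the Gross-Pitaevskii flow. By Eq.~\eqref{weyl}, $\hat J_\alpha/N$ is asymptotically a continuous function of $\hat N_\alpha/N$ and $\hat H_\alpha/N$, so its distribution converges as well. By Eq.~\eqref{meanF}, the initial points just considered carry all but $O(\omega^{1/2})$ of the measure.

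\emph{For every $g$, all but countably many $\sigma<\sigma_*$, and every $M$, low-lying states obey the pressure law for $\Omega|t|\le(\Omega/\omega)^M$. Precisely, the probability of a small fixed neighborhood of either minimum changes during this time by an amount that vanishes as first $N\to\infty$ and then $\omega\to0$.}

\section{Full quantum dynamics}\label{sec:quantum}

So far the link has been weak compared with the interaction, and the lifetime has required $N\to\infty$ first. Both restrictions can be lifted when
\begin{equation}
\varepsilon=(\omega+UN)/\Omega
\end{equation}
is small. Introduce $\hat s_\alpha,\hat d_\alpha=(\hat a_{1\alpha}\pm\hat a_{2\alpha})/\sqrt2$. In this section we count josons by $\hat d_\alpha^\dagger\hat d_\alpha$, which is $\hat J_\alpha$ at $U=0$, and call their total $\hat J_0$. Exactly,
\begin{align}
\hat H&=\Omega(\hat J_0-N/2)+\hat D+\hat R,\\
\hat R&=\frac U2\sum_\alpha(\hat s_\alpha^{\dagger2}\hat d_\alpha^2+{\rm H.c.}),\nonumber\\
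\hat D&=-\omega(\hat A_x+\hat B_x)+U(\hat A_z^2+\hat B_z^2+4\hat A_z\hat B_z)+W_0 .\nonumber
\end{align}
Here $\hat A_i$ and $\hat B_i$ are the Schwinger spins of $(\hat s_\Le,\hat s_\Ri)$ and $(\hat d_\Le,\hat d_\Ri)$. On the sector $\hat J_0=J$ they have lengths $A=(N-J)/2$ and $B=J/2$, and $W_0=U(A^2+B^2+4AB-N/2)$.

The operator $\hat D$ describes an immiscible two-species mixture in a double well. Its classical energy, minimized over phases, is
\begin{align}
W(a,b;J)={}&-\omega\left(\sqrt{A^2-a^2}+\sqrt{B^2-b^2}\right)\nonumber\\
&+U(a^2+b^2+4ab)+W_0,
\end{align}
with $\Delta N=2(a+b)$ and $\Delta J=2b$. A minimum has $ab\le0$. There $W$ is strictly convex in $(a^2,b^2)$, so the minimum is unique up to reflection. Since $W$ exceeds its quadratic Taylor polynomial away from the origin, the minimum is asymmetric exactly when that polynomial is indefinite, that is, when
\begin{equation}\label{thr}
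3U^2J(N-J)>\omega(\omega+UN).
\end{equation}
This agrees with the Bogoliubov threshold for the two-species dimer \cite{LMP}. At an asymmetric minimum, stationarity gives
\begin{equation}
\frac{\omega a^2}{\sqrt{A^2-a^2}}+2Ua^2=4U|ab|=\frac{\omega b^2}{\sqrt{B^2-b^2}}+2Ub^2 .
\end{equation}
Hence $|a|>|b|$ if and only if $A>B$. The atom and joson imbalances are opposite for $J<N/2$, and parallel for $J>N/2$.

To apply this to the true evolution we need $\hat J_0$ and $\hat D$ to be nearly conserved. We shall show that, for $\varepsilon$ below a universal constant and with a universal $C$,
\begin{equation}\label{cons}
\|\hat J_0(t)-\hat J_0\|\le C\varepsilon N,\quad\|\hat D(t)-\hat D\|\le C\varepsilon^2\Omega N
\end{equation}
for all $N$ and $\Omega|t|\le\exp[1/(C\varepsilon)]$. The argument adapts Neishtadt's averaging scheme \cite{Ne} and the prethermalization theorems for spin systems \cite{KMS,ADHH,Ga} to collective bosonic operators.

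Set $\Omega=1$. The operators $x_{ab}=\hat a_a^\dagger\hat a_b/N$, with indices now running over the $s$ and $d$ modes, have norm at most one and obey
\begin{equation}
N[x_{ab},x_{cd}]=\delta_{bc}x_{ad}-\delta_{ad}x_{cb}.
\end{equation}
Expand an operator $Z$ in products of the $x_{ab}$. For $r\ge0$ let $\|Z\|_r$ be the infimum, over such expansions, of the sum of absolute coefficients, where a product of length $k$ is weighted by $\e^{rk}$. Then $\|Z\|\le\|Z\|_r$.

Write $\mathcal A_XZ=N[X,Z]$. For products of lengths $k$ and $l$ this is a sum of at most $2kl$ products of length $k+l-1$. Since $k\le\e^{\delta k}/(\e\delta)$,
\begin{equation}
\|\mathcal A_XZ\|_r\le\frac{2\|X\|_{r+\delta}\|Z\|_{r+\delta'}}{\e^2\delta\delta'} .
\end{equation}
Applying this $k$ times, with margins $\delta/2$ for $X$ and $\delta/2k$ for $Z$, and using $k^k\le\e^kk!$, we obtain
\begin{equation}\label{lie}
\frac{\|\mathcal A_X^kZ\|_{r-\delta}}{k!}\le\Theta^k\|Z\|_r,\qquad\Theta=\frac{3\|X\|_r}{\delta^2}.
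\end{equation}

Suppose that after $n$ steps the Hamiltonian per atom is $\hat J_0/N+D_n+R_n$, up to a constant. Here $D_n$ commutes with $\hat J_0$, and $R_n=\sum_{v\ne0}R_n^{(v)}$ with $[\hat J_0,R_n^{(v)}]=vR_n^{(v)}$. Each product has a definite integer $v$, no larger in modulus than its length, so this splitting costs nothing in norm. Initially $D_0=\hat D/N$ and $R_0=\hat R/N$ contain products of length at most two, and $\|D_0\|_1+\|R_0\|_1\le\Lambda$, where $\Lambda$ is a universal multiple of $\varepsilon$.

The anti-Hermitian operator $X=\sum_vR_n^{(v)}/v$ has $\|X\|_r\le\|R_n\|_r$ and $[X,\hat J_0]=-R_n$. Conjugation by $\e^{NX}$ replaces $R_n$ by
\begin{equation}
Z_{n+1}=\sum_{k\ge1}\frac1{k!}\,\mathcal A_X^k\Big(D_n+\frac k{k+1}R_n\Big),
\end{equation}
which we split into $D_{n+1}-D_n$ and $R_{n+1}$. In the first step we take $\delta=1/2$. For $\Lambda\le1/24$ this gives $\|Z_1\|_{1/2}\le24\Lambda^2$.

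In each later step we take $\delta=30\Lambda$ and reduce $r$ by $2\delta$. Assume inductively that $\|Z_i\|_r\le24\Lambda^22^{1-i}$ for $i\le n$. Then $\Theta\le0.08$ and $\|D_n-D_0\|_r+\|R_n\|_r\le48\Lambda^2$. By Eq.~\eqref{lie}, these two operators contribute at most $96\Theta\Lambda^2\le0.32\|R_n\|_r$ to the norm of $Z_{n+1}$. Because $D_0$ has length at most two,
\begin{equation}
\|\mathcal A_XD_0\|_{r-\delta}\le4\Lambda\|R_n\|_r/(\e\delta),
\end{equation}
and by Eq.~\eqref{lie} its whole series contributes at most $0.1\|R_n\|_r$. The remainder is thus halved, which closes the induction. We can take $n_*=\lfloor1/(240\Lambda)\rfloor$ such steps while keeping $r\ge1/4$.

The final remainder obeys $\|R_*\|_{1/4}\le24\Lambda^22^{-n_*}$. Under the transformed Hamiltonian, $\hat J_0$ therefore changes by at most $C\Lambda^2N$ for $|t|\le2^{n_*}$. By energy conservation the same is true of $ND_*$, which differs from $\hat D$ by at most $48\Lambda^2N$. Finally, the $n$th conjugation changes $\hat J_0$ by at most $N\|R_n\|_{1/4}$ and $\hat D$ by at most $C\Lambda N\|R_n\|_{1/4}$. Since $\sum_n\|R_n\|_{1/4}\le C\Lambda$, Eq.~\eqref{cons} follows.

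It remains to relate $\hat D$ to $W$. Operator monotonicity of the square root gives
\begin{equation}
\hat A_x\le\sqrt{A(A+1)-\hat A_z^2}\le\sqrt{A^2-\hat A_z^2}+\sqrt A,
\end{equation}
and likewise for $\hat B_x$. Thus $\hat D\ge W(\hat A_z,\hat B_z;\hat J_0)-C\varepsilon\sqrt N$. Conversely, a product of spin coherent states has $\langle\hat D\rangle\le W_{\min}(J)+C\varepsilon$. Writing $a/A$ and $b/B$ as sines of angles shows that $W_{\min}(J)$ has Lipschitz constant $C\varepsilon$.

Now take a state with $\hat J_0=J$ whose mean energy exceeds the least value in this sector by at most $\delta_0\varepsilon\Omega N$. In this sector $\langle\hat R\rangle=0$. Combining the last estimates with Eq.~\eqref{cons}, we find at the later time $t$
\begin{equation}
\left\langle\frac{W-W_{\min}(\hat J_0)}{\varepsilon\Omega N}+\frac{|\hat J_0-J|}{N}\right\rangle_{\!t}\le C(\delta_0+\varepsilon+N^{-1/2}).
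\end{equation}
The averaged quantity is a continuous nonnegative function of the commuting scaled populations. It vanishes only at the minima of $W$ with the initial value of $J$, so Markov's inequality applies again.

\emph{Under the exact evolution, for all $\Omega|t|\le\exp[1/(C\varepsilon)]$, the probability that $(\Delta N,\Delta J)/N$ lies farther than $\eta$ from the minima of $W$ is at most $C'(\delta_0+\varepsilon+N^{-1/2})$. The constant $C$ is universal, and $C'$ depends only on $\eta$, $J/N$ and $\omega/UN$.} If Eq.~\eqref{thr} holds with $J<N/2$, and the error bound is small, a measurement at any such time finds with high probability a macroscopic excess of josons on one side and of atoms on the other. The statement allows tunneling between the two mirror configurations.

\section{Discussion}

The thermal pressure proposed in Ref.~\cite{SA12} is a property of the four-mode Hamiltonian, and it extends far beyond the dilute joson gas for which it was derived. Josons raise the chemical potential of their dimer by $\Omega p$. Below the filling $J_*$ they concentrate completely and displace $\Omega\bar p/2U$ atoms. Since $p\le1$, there is a largest imbalance that any amount of this heat can sustain in a state of least energy. Beyond the separatrix further josons lower the chemical potential, and the symmetric state recovers its stability. The saturation and the reversal are both invisible in the expansion \eqref{small}.

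Several questions remain open. For $J\ge J_*$ and general $g$ we have the bound \eqref{bound} and the stability criterion, but we have not located the global minimum. The lifetime for general $g$ is established only with $N\to\infty$ taken first. The exponential lifetime holds uniformly in $N$, but its constants are far from optimal, so it gives no useful numerical estimate at moderate $\varepsilon$.

The signs \eqref{signs} concern a single dimer, and so apply to any weakly linked array. In particular, by concavity, a minimum of the uncoupled energy at fixed $N$ and $J$ can have at most one dimer inside the Josephson region, however large the array. How a large array approaches such a state, and how this competes with chaos \cite{RAV,V22}, is a natural next problem.

\begin{thebibliography}{99}
\bibitem{SA10} M. P. Strzys and J. R. Anglin, Phys. Rev. A \textbf{81}, 043616 (2010).
\bibitem{SA12} M. P. Strzys and J. R. Anglin, \emph{Second Josephson excitations beyond mean field as a toy model for thermal pressure}, arXiv:1205.3511.
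\bibitem{SA11} M. P. Strzys and J. R. Anglin, arXiv:1112.5040.
\bibitem{CO} C. V. Chianca and M. K. Olsen, arXiv:1101.0451.
\bibitem{KV} C. Khripkov and A. Vardi, Phys. Rev. A \textbf{89}, 053629 (2014).
\bibitem{V22} A. Vardi, Phys. Rev. E \textbf{106}, 064210 (2022).
\bibitem{RAV} S. Ray, J. R. Anglin, and A. Vardi, \emph{Prethermalization with negative specific heat}, arXiv:2009.01491.
\bibitem{B05} I. Bouchoule, Eur. Phys. J. D \textbf{35}, 147 (2005).
\bibitem{ADS} J. R. Anglin, P. Drummond, and A. Smerzi, Phys. Rev. A \textbf{64}, 063605 (2001); arXiv:cond-mat/0011440.
\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's Equation} (Interscience, New York, 1966).
\bibitem{Rag} S. Raghavan, A. Smerzi, S. Fantoni, and S. R. Shenoy, Phys. Rev. A \textbf{59}, 620 (1999).
\bibitem{Pap} D. J. Papoular, G. Ferrari, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. \textbf{109}, 084501 (2012).
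\bibitem{Wh} G. B. Whitham, J. Fluid Mech. \textbf{22}, 273 (1965).
\bibitem{El} L. H. Eliasson, Comment. Math. Helv. \textbf{65}, 4 (1990).
\bibitem{AN} Z. Ammari and F. Nier, J. Math. Pures Appl. \textbf{95}, 585 (2011).
\bibitem{LMP} F. Lingua, G. Mazzarella, and V. Penna, arXiv:1609.08459.
\bibitem{Ne} A. I. Neishtadt, J. Appl. Math. Mech. \textbf{48}, 133 (1984).
\bibitem{KMS} T. Kuwahara, T. Mori, and K. Saito, Ann. Phys. (N.Y.) \textbf{367}, 96 (2016).
\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. \textbf{354}, 809 (2017).
\bibitem{Ga} M. Gallone, arXiv:2604.13781.
\end{thebibliography}

\end{document}
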